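\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, mathrsfs, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\Sha}{\operatorname{Sha}}

\begin{document}

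\title[Degrees of fields of definition of curves]{Degrees of fields of definition of curves over the field of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve $X$ of genus $g\ge 2$, let $\delta(X)$ be the least degree, over the field of moduli, of a field of definition. Wolfart asked whether $\delta(X)\le 2$. A theorem of Bragg and Lieblich implies that $\delta$ is unbounded when the genus varies. We study the problem for fixed $g$.

We prove that $\delta(X)\le g-1$ for $g\ge 3$ in every characteristic, and that $\delta(X)\le 2\sqrt{g-1}$ for curves over $\bar{\QQ}$. Each bound is attained for infinitely many $g$. For every $g$, we find the prime powers which divide the index of some residual gerbe of $\cM_{g}$. We then list the genera for which Wolfart's question has a positive answer over all fields of characteristic $0$. The smallest counterexample has genus $5$, and the smallest one over $\bar{\QQ}$ has genus $7$.
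\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k_{0}$ be a field of any characteristic, $K$ a separable closure, and $X$ a smooth, projective, connected curve of genus $g\ge 2$ over $K$.

The \emph{field of moduli} $k_{X}$ is the subfield of $K$ fixed by those $\sigma\in\gal(K/k_{0})$ for which $\sigma^{*}X\simeq X$. If $X$ has no automorphisms, it has a model over $k_{X}$ by a theorem of A.~Weil \cite{weil}. G.~Shimura \cite{shimura} showed that this fails in general, so one would like to know how large an extension of $k_{X}$ is needed. Write $\delta(X)$ for the minimum, and $\ind(X)$ for the greatest common divisor, of the degrees of the finite extensions of $k_{X}$ over which $X$ has a model.

The basic tool is due to P.~D\`ebes and M.~Emsalem \cite{debes-emsalem}. The quotient $X/\aut(X)$ has a canonical model over $k_{X}$, and in characteristic $0$ the residue field of any closed point of this model is a field of definition. This gives $\delta(X)\le 2g-2$. It gives $\delta(X)\le 2$ when the quotient has genus $0$, for instance when $X$ is hyperelliptic. Most other work decides whether $\delta(X)=1$ within a class of curves: genus $2$ \cite{mestre, cardona-nart-pujolas}, hyperelliptic curves \cite{huggins}, plane curves \cite{bresciani-plane}, curves with cyclic automorphism group \cite{bresciani-vistoli-yang}, genus $6$ \cite{yang}.

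J.~Wolfart asked whether $\delta(X)\le 2$ for every curve, see \cite[\S 5]{wolfart} and the account in \cite{hidalgo}. (The counterexamples proposed in \cite{hidalgo} are hyperelliptic, and are ruled out by the above.) D.~Bragg and M.~Lieblich \cite{bragg-lieblich} proved that every finite \'etale gerbe is the residual gerbe of some curve. Hence the answer is negative, and no bound independent of the genus exists. It remains to understand what happens in a given genus. The corresponding problem for dynamical systems on $\PP^{n}$ is the subject of \cite{doyle-silverman, bresciani-bound}. For curves, we are not aware of a general upper bound better than $2g-2$, nor of a lower bound growing explicitly with $g$.

\subsection{Sharp bounds for the degree}

\begin{theorem}\label{thm:general}
If $X$ has genus $g\ge 3$, then $\delta(X)\le g-1$. If $g-1\ge 4$ is a power of $2$, then in every characteristic different from $2$ there are a field $k_{0}$ and a curve $X$ of genus $g$ with $\delta(X)=g-1$.
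\end{theorem}

No tameness assumption is made on $\aut(X)$. The inequality has a short proof, and most of the work goes into the examples. Over number fields the order of growth is different.

\begin{theorem}\label{thm:number}
If $k_{0}$ is a number field and $X$ has genus $g\ge 2$, then $\delta(X)\le 2\sqrt{g-1}$. If $g=4^{c}+1$ with $c\ge 2$, equality holds for $k_{0}=\QQ$ and some curve of genus $g$.
\end{theorem}

The extremal curves of Theorem~\ref{thm:number} come from the special case of the Grunwald--Wang theorem. Their obstruction class has order $2\sqrt{g-1}$, while all of its localizations have smaller order.

\subsection{The index}

For the index we have an exact answer in every genus. Write $\langle a_{1},\dots,a_{m}\rangle$ for the set of linear combinations of the $a_{i}$ with non-negative integer coefficients. For a prime $p$, put
\[\Sigma_{p}=\langle 2p-2,\ 2p,\ 3p-3\rangle .\]

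\begin{definition}
A prime power $q=p^{a}>2$ is \emph{admissible} for $g$ if $q$ divides $2g-2$ and $(2g-2)/q\in\Sigma_{p}$.
\end{definition}

\begin{theorem}\label{thm:index}
Let $g\ge 2$, let $q=p^{a}>2$ be a prime power, and let $\ell$ be $0$ or a prime. The following are equivalent.
\begin{enumerate}
\item There are a field $k_{0}$ of characteristic $\ell$ and a curve $X$ of genus $g$ such that $q$ divides $\ind(X)$.
\item There are a field $k_{0}$ of characteristic $\ell$ and a curve $X$ of genus $g$ such that $|\aut(X)|=p$ and $\delta(X)=\ind(X)=q$.
\item $p\neq\ell$, and $q$ is admissible for $g$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lcm}
Let $I(g)$ be the least common multiple of the indices of all curves of genus $g$ in characteristic $0$. For $g\ge 3$,
\[I(g)=(2g-2)\Big/\prod p,\]
where $p$ runs over the prime factors of $2g-2$ such that the prime-to-$p$ part of $2g-2$ does not belong to $\Sigma_{p}$.
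\end{corollary}

The first values are
\[\begin{array}{c|cccccccccccccccc}
g&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
I(g)&2&2&2&4&2&12&2&8&6&4&2&24&2&4&6&16
\end{array}\]

\subsection{Wolfart's question}

A bound on the index does not by itself bound $\delta$, because a non-abelian gerbe of index $1$ need not be neutral. We show nevertheless that $I(g)=2$ forces $\delta\le 2$.

\begin{theorem}\label{thm:wolfart}
Let $g\ge 2$. The following are equivalent.
\begin{enumerate}
\item For every $k_{0}$ of characteristic $0$, every curve of genus $g$ has $\delta(X)\le 2$.
\item No prime power $q>2$ is admissible for $g$.
\item The number $g-1$ is $1$, or a prime, or a product $pp'$ of odd primes $p<p'$ with $p'\notin\langle p-1,\ p,\ 3(p-1)/2\rangle$.
\end{enumerate}
For even $g$, these are also equivalent to \textup{(1)} with $k_{0}=\QQ$.
\end{theorem}

The first genera of the third kind are $36, 78, 120, 144$. The first genus missing from the list is $5$, but the counterexamples in this genus are necessarily transcendental.

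\begin{theorem}\label{thm:seven}
For $k_{0}=\QQ$, the smallest genus of a curve with $\delta(X)>2$ is $7$.
\end{theorem}

In characteristic $2$, curves of genus $2$ are defined over their field of moduli \cite{cardona-nart-pujolas}. We find all the genera with this property.

\begin{theorem}\label{thm:char2}
All curves of genus $g\ge2$ in characteristic $2$ are defined over their field of moduli if and only if no odd prime is admissible for $g$. This holds, for instance, if $g-1$ is a prime or a power of $2$.
\end{theorem}

Two questions are left open. We do not compute the maximum of $\delta$ in every genus, and for odd $g$ we do not list all the genera in which Wolfart's question has a positive answer over $\bar{\QQ}$.

\subsection{Structure of the paper}

Section~\ref{sect:previous} collects known facts on gerbes and on arithmetic duality. Section~\ref{sect:bounds} shows how a curve of genus $g$ over a gerbe restricts its degree and its index. Section~\ref{sect:construction} goes in the opposite direction: it builds curves with a given residual gerbe by smoothing stable ones, and completes the proofs of Theorems~\ref{thm:general}, \ref{thm:index} and \ref{thm:char2}. Theorem~\ref{thm:wolfart} is proved in section~\ref{sect:quadratic}, and the results on number fields in section~\ref{sect:number}.

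\subsection{Notations and conventions}

For a field $k$, we write $k^{s}$ for a separable closure and $\Gamma_{k}=\gal(k^{s}/k)$. If $A$ is a finite $\Gamma_{k}$-module of order prime to $\cha k$, we put $A^{\vee}=\operatorname{Hom}(A,k^{s*})$. Curves are smooth, projective and geometrically connected unless we say otherwise. Gerbes are finite and \'etale.

Replacing $k_{0}$ by a larger subfield of $K$ cannot increase $\delta(X)$. Hence, a lower bound for $\delta(X)$ obtained with $k_{0}$ a number field also holds with $k_{0}=\QQ$.

\section{Previous results}\label{sect:previous}

\subsection{Gerbes}

After choosing a $k^{s}$-point, a gerbe $\cG$ over $k$ amounts to an extension of profinite groups
\[1\to G\to E\to\Gamma_{k}\to 1\]
with $G$ finite. We call $G$ the group of $\cG$. For an extension $L/k$, we have $\cG(L)\neq\emptyset$ if and only if $\Gamma_{L}\to\Gamma_{k}$ lifts to $E$. The gerbe is \emph{neutral} if $\cG(k)\neq\emptyset$. If $G$ is abelian, it is a $\Gamma_{k}$-module, and $\cG(L)\neq\emptyset$ if and only if $L$ kills the class of $E$ in $\HH^{2}(k,G)$.

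Let $\delta(\cG)$ and $\ind(\cG)$ be the minimum and the greatest common divisor of the degrees of the finite extensions $L/k$ with $\cG(L)\neq\emptyset$. Purely inseparable extensions do not change Galois groups. So it is enough to consider separable $L$, and in proving upper bounds we may assume that $k$ is perfect.

A vector bundle on $\cG$ is a finite dimensional $k^{s}$-vector space with a continuous, semilinear action of $E$. In the same way, a \emph{curve over $\cG$} is a curve $X$ over $k^{s}$ with a continuous, semilinear action of $E$. We call either of them \emph{faithful} if $G$ acts faithfully. The action of $E/G=\Gamma_{k}$ on $X/G$ descends it to a curve $B$ over $k$, the \emph{quotient} of $X$.

If $X$ is as in the introduction, the group of its semilinear automorphisms is an extension of $\Gamma_{k_{X}}$ by $\aut(X)$. This is the \emph{residual gerbe} $\cG_{X}$, see \cite{debes-emsalem, bresciani-vistoli}. The curve $X$ is faithful over $\cG_{X}$, and Galois descent gives $\delta(X)=\delta(\cG_{X})$ and $\ind(X)=\ind(\cG_{X})$.

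A \emph{subgerbe} $\cG'\subseteq\cG$ is given by an open subgroup of $E$ which surjects onto $\Gamma_{k}$. We have $\delta(\cG)\le\delta(\cG')$, and a faithful curve over $\cG$ is also a faithful curve over $\cG'$.

The next lemma is standard. The rank $1$ case is \cite[Lemma 2.3]{bresciani-yang}.

\begin{lemma}\label{lem:weight}
If $G\simeq\mu_{n}$ as a Galois module, with $n$ prime to $\cha k$, then $\delta(\cG)$ and $\ind(\cG)$ are equal to the Schur index of the class of $\cG$ in $\HH^{2}(k,\mu_{n})\subseteq\br(k)$.

If $\cG$ has a vector bundle $V\neq 0$ on which $G$ acts by scalars through a faithful character, then $G\simeq\mu_{n}$ and $\delta(\cG)$ divides the rank of $V$.
\end{lemma}

\begin{proof}
The Schur index divides the degree of every splitting field, and is the degree of one of them \cite[\S 4.5]{gille-szamuely}. In the second statement, the character identifies $G$ with $\mu_{n}$. The algebra $\operatorname{End}(V)$ descends to a central simple algebra over $k$, whose class is that of $\cG$ up to sign.
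\end{proof}

\begin{lemma}[{D\`ebes--Emsalem \cite{debes-emsalem}}]\label{lem:DE}
Let $X$ be a faithful curve over $\cG$ with quotient $B$, and assume that $|G|$ is prime to $\cha k$. If $L/k$ is finite and $B(L)\neq\emptyset$, then $\cG(L)\neq\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $L=k$ is perfect. Let $x$ be a point of $X$ over a rational point of $B$. The stabilizer of $x$ in $E$ defines a subgerbe, on which the tangent line at $x$ is a faithful line bundle. This subgerbe is neutral by Lemma~\ref{lem:weight}.
\end{proof}

A gerbe is \emph{minimal} if it has no proper subgerbe. Since $G$ is finite, every gerbe contains a minimal one. The Frattini argument below is due to T.~Springer \cite[Theorem 3.4]{springer}.

\begin{lemma}\label{lem:minimal}
If $\cG$ is minimal, then $G$ is nilpotent. Moreover, every prime factor $p$ of $|G|$ divides $\ind(\cG)$ and is different from $\cha k$.
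\end{lemma}

\begin{proof}
If $P$ is a Sylow subgroup of $G$, then $E=G\cdot N_{E}(P)$. By minimality $N_{E}(P)=E$, so $G$ is nilpotent. In particular $A=G/G^{p}[G,G]\neq 0$. The class of $E/G^{p}[G,G]$ in $\HH^{2}(k,A)$ is not zero, since the inverse image of a section would be a proper subgerbe. This class has order $p$, so $p\mid\ind(\cG)$ by restriction and corestriction. Finally, $\HH^{2}(k,A)=0$ if $p=\cha k$ \cite[II, \S 2.2]{serre}.
\end{proof}

\subsection{Duality over number fields}\label{sect:duality}

Let $k$ be a number field and $A$ a finite $\Gamma_{k}$-module. Write $\Sha^{i}(k,A)\subseteq\HH^{i}(k,A)$ for the subgroup of classes which vanish at every place. We use the following theorems of Tate and Poitou \cite[I, \S 2 and \S 4]{milne}.
\begin{itemize}
\item[(D1)] For a finite place $v$, we have $\HH^{2}(k_{v},A)=\operatorname{Hom}(\HH^{0}(k_{v},A^{\vee}),\QQ/\ZZ)$. Restriction to a finite extension of $k_{v}$ is dual to the norm.
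\item[(D2)] There is an exact sequence
\[\HH^{2}(k,A)\to\bigoplus_{v}\HH^{2}(k_{v},A)\to\operatorname{Hom}(\HH^{0}(k,A^{\vee}),\QQ/\ZZ).\]
\item[(D3)] There is a perfect pairing between $\Sha^{2}(k,A)$ and $\Sha^{1}(k,A^{\vee})$, for which restriction is adjoint to corestriction.
\end{itemize}
Let $\Delta$ be the image of $\Gamma_{k}$ in $\aut(A^{\vee})$. Chebotarev's theorem gives the first half of the next statement, and the second half follows by (D3).
\begin{itemize}
\item[(D4)] Every element of $\Sha^{1}(k,A^{\vee})$ is inflated from a class on $\Delta$ which vanishes on all cyclic subgroups. If $A$ is a $p$-group and the $p$-Sylow subgroups of $\Delta$ are cyclic, then $\Sha^{2}(k,A)=0$.
\end{itemize}

\section{Gerbes carrying a faithful curve}\label{sect:bounds}

In this section, $X$ is a faithful curve of genus $g\ge 2$ over a gerbe $\cG$. Let $h$ be the genus of the quotient $B$, let $r$ be the number of geometric branch points of $X\to B_{k^{s}}$, and let $e_{1},\dots,e_{r}$ be the ramification indices. If $|G|$ is prime to $\cha k$, we have
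\begin{equation}\label{eq:RH}
2g-2=|G|\Big(2h-2+\sum_{i=1}^{r}\big(1-1/e_{i}\big)\Big).
\end{equation}

\subsection{The degree}

\begin{lemma}\label{lem:points}
Assume that $|G|$ is prime to $\cha k$. Then $\ind(\cG)$ divides $2h-2$ and the cardinality of every Galois invariant set of branch points. Moreover,
\begin{itemize}
\item if $h=0$, then $\delta(\cG)\le 2$;
\item if $h=1$, then $\delta(\cG)\le r\le (4g-4)/|G|$;
\item if $h\ge 2$, then $\delta(\cG)\le 2h-2\le (2g-2)/|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:DE}, $\ind(\cG)$ divides the degree of every divisor on $B$, and $\delta(\cG)$ is at most the degree of any non-zero effective divisor. In the three cases, take respectively an anticanonical divisor, the branch divisor and a canonical divisor, and apply \eqref{eq:RH}.
\end{proof}

\begin{proposition}\label{prop:g-1}
If $g\ge 3$, then $\delta(\cG)\le g-1$.
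\end{proposition}

\begin{proof}
We may assume that $\cG$ is minimal and $G\neq 1$. Then $|G|$ is prime to $\cha k$ by Lemma~\ref{lem:minimal}. Lemma~\ref{lem:points} gives the result unless $h=1$ and $|G|\le 3$. If $h=1$ and $|G|=3$, then $r=g-1$ by \eqref{eq:RH}. If $h=1$ and $|G|=2$, the anti-invariant part of $\HH^{0}(X,\omega_{X})$ has dimension $g-1$, and Lemma~\ref{lem:weight} applies.
\end{proof}

\subsection{The index}

At the end of the next proof we regard an eigenspace of $\HH^{1}(X,\cO_{X})$ as a vector bundle on the gerbe. This idea is taken from \cite{bresciani-vistoli-yang}, where it is used to prove neutrality.

\begin{proposition}\label{prop:necessary}
If a prime power $q=p^{a}>2$ divides $\ind(\cG)$, then $p\neq\cha k$ and $q$ is admissible for $g$.
\end{proposition}

\begin{proof}
A $p$-Sylow subgroup of $E$ surjects onto a $p$-Sylow subgroup $\Gamma_{k'}$ of $\Gamma_{k}$, and so defines a gerbe $\cG'$ over $k'$. A point of $\cG'$ of degree $d$ over $k'$ gives a point of $\cG$ of degree $d$ over some finite subextension of $k'/k$. Since the degree of this subextension is prime to $p$, we get $q\mid d$. Hence, we may replace $\cG$ with $\cG'$ and assume that $E$ is a pro-$p$ group.

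As $\cG$ is not neutral, $G\neq 1$, and Lemma~\ref{lem:minimal} applied to a minimal subgerbe gives $p\neq\cha k$. By Lemma~\ref{lem:points}, we can write $2h-2=qw$, and the number of branch points with ramification index $e$ is $qs_{e}$, for integers $w$, $s_{e}$. We have $w\ge 0$ because $q>2$. Now \eqref{eq:RH} reads
\[\frac{2g-2}{q}=|G|\,w+(p-1)s,\qquad s=\sum_{e}s_{e}\cdot\frac{|G|}{e}\cdot\frac{e-1}{p-1}\in\ZZ_{\ge 0}.\]

Suppose that this integer is not in $\Sigma_{p}$. We claim that $s=1$ and $q\mid h-1$. If $p$ is odd, then $w$ is even, so $q\mid h-1$ and $2p$ divides $|G|w$. Since $(p-1)s\in\Sigma_{p}$ for every $s\neq 1$, we must have $s=1$. If $p=2$, the only positive integer outside $\Sigma_{2}$ is $1$, so $w=0$ and $s=1$.

The equality $s=1$ means that $|G|=p$ and $r=q$. The branch points then form a single Galois orbit. The pro-$p$ group $\Gamma_{k}$ acts trivially on $G^{\vee}\simeq\ZZ/p$, hence $G$ acts by the same character $\chi$ on the cotangent lines at all its fixed points.

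Let $\cL$ be the $\chi$-eigensheaf of the direct image of $\cO_{X}$ on $B_{k^{s}}$. At a branch point it is generated by a uniformizer of $X$. Therefore $\cL^{\otimes p}$ is the ideal sheaf of the reduced branch divisor, and $\deg\cL=-q/p$. By Riemann--Roch, the $\chi$-eigenspace $\HH^{1}(\cL)$ of $\HH^{1}(X,\cO_{X})$ has dimension $q/p+h-1$. This eigenspace is a vector bundle on $\cG$, so its dimension is divisible by $q$ by Lemma~\ref{lem:weight}. This contradicts $q\mid h-1$.
\end{proof}

\section{Curves with a prescribed residual gerbe}\label{sect:construction}

In this section, the group of $\cG$ is a cyclic group $M$ of order $n$ prime to $\cha k$. We first build a stable curve over $\cG$, where the genus is easy to control, and then we smooth it. Equivariant smoothing is standard in the theory of admissible covers \cite{ekedahl, abramovich-corti-vistoli}. Stable curves whose dual graph is a Cayley graph of a Galois group were used by P.~Clark \cite{clark} to construct curves of given genus and index over local fields.

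\subsection{Smoothing}

A faithful stable curve over $\cG$ is \emph{balanced} if $M$ fixes every node and each of its two branches, and acts on the two tangent lines by inverse characters.

\begin{proposition}\label{prop:smoothing}
Assume that there is a balanced stable curve $X_{0}$ over $\cG$ of genus $g>n+1$, and let $p$ be a prime. There are a finite extension $L/k$ of degree prime to $p$ and a smooth curve $X$ of genus $g$ over $L^{s}$ such that, with $k_{0}=L$, we have $k_{X}=L$ and $\cG_{X}\simeq\cG_{L}$.
\end{proposition}

\begin{proof}
Let $\cM$ be the stack whose objects over a $k$-scheme $S$ are the stable curves of genus $g$ over $\cG\times S$. After a finite separable extension of $k$, it becomes the stack of stable curves with an action of the constant group $M$, which is finite and unramified over $\overline{\cM}_{g}$. Hence $\cM$ is a Deligne--Mumford stack of finite type. The deformation space of a point of $\cM$ is the fixed locus of $M$ in the deformation space of the underlying curve. Since $n$ is invertible, $\cM$ is smooth.

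The curve $X_{0}$ is a $k$-point of $\cM$. By \cite[Th\'eor\`eme 6.3]{laumon-moret-bailly}, it lifts to a $k$-point of a scheme $U$ which is smooth over $\cM$. We may take $U$ connected and of finite type, so that it is smooth and geometrically integral over $k$.

Since $X_{0}$ is balanced, $M$ acts trivially on the parameter $t$ of the local deformation $xy=t$ of each node. First order deformations of $X_{0}$ surject onto those of its nodes, and taking $M$-invariants is exact. Thus no such parameter vanishes identically on $\cM$, and the general curve of the family over $U_{k^{s}}$ is smooth. Choose a dense open subset $U'\subseteq U$ such that, over $U'_{k^{s}}$, the curves are smooth, $M$ acts faithfully on them, and the automorphism group scheme of the family is flat. This group scheme is then finite \'etale.

A smooth variety and a dense open subset have the same index \cite[Proposition 6.8]{gabber-liu-lorenzini}. Hence $U'$ has a closed point whose residue field $L$ has degree prime to $p$. It gives a faithful smooth curve $X$ over $\cG_{L}$. To conclude, it is enough to show that $\aut(X)=M$.

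Let $\phi\in\aut(X)$. Since the automorphism group scheme is \'etale, $\phi$ extends to the first order deformation of $X$ defined by any tangent vector of $U'$. Since $U'\to\cM$ is smooth, these deformations fill $\HH^{1}(X,T_{X})^{M}$. So $\phi$ fixes every element of $\HH^{1}(X,T_{X})^{M}$. By Serre duality, it fixes every $M$-invariant linear form on $\HH^{0}(X,\omega_{X}^{\otimes 2})$.

Let $Z\subset X(L^{s})$ be a free $M$-orbit. The sum $\lambda$ of the $M$-translates of an evaluation at a point of $Z$ is such a linear form. Both $\lambda$ and $\phi\lambda$ are linear combinations with non-zero coefficients of evaluations, at the points of $Z$ and of $\phi(Z)$ respectively. The set $Z\cup\phi(Z)$ has at most $2n<2g-2$ points, so it imposes independent conditions on $\omega_{X}^{\otimes 2}$. Hence $\phi\lambda=\lambda$ implies $\phi(Z)=Z$. This holds for infinitely many $Z$, so $\phi$ is an automorphism of the cover $X\to X/M$, that is, $\phi\in M$.
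\end{proof}

\subsection{Gluing conjugate curves}\label{sect:gluing}

Let $F_{1}/k$ be a finite separable extension with $\cG(F_{1})\neq\emptyset$. The inverse image $E_{1}\subseteq E$ of $\Gamma_{F_{1}}$ is isomorphic to $M\rtimes\Gamma_{F_{1}}$. Let $Y$ be a curve of genus $g_{Y}\ge 1$ over $F_{1}$ with a faithful action of the group scheme $M$. Then $E_{1}$ acts semilinearly on $Y_{k^{s}}$, and $E$ acts semilinearly on
\[\tilde{X}=E\times^{E_{1}}Y_{k^{s}},\]
which is a disjoint union of conjugates of $Y_{k^{s}}$ indexed by $\Gamma_{k}/\Gamma_{F_{1}}$.

If $y\in Y(k^{s})$ is fixed by $M$ and has field of definition $F$, its $E$-orbit in $\tilde{X}$ is identified with $\Gamma_{k}/\Gamma_{F}$. We write $\gamma y$ for its elements. If $M$ acts on the tangent line at $y$ by $\chi\in M^{\vee}$, then it acts on the tangent line at $\gamma y$ by $\gamma\chi$.

\begin{lemma}\label{lem:gluing}
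Let $S\neq\emptyset$ be an $E$-invariant set of $M$-fixed points of $\tilde{X}$. Let $\iota$ be an $E$-equivariant involution of $S$ without fixed points, such that the tangent characters at $x$ and $\iota(x)$ are inverse for every $x\in S$. Let $X_{0}$ be the nodal curve obtained by identifying each $x$ with $\iota(x)$. If $X_{0}$ is connected, it is a balanced stable curve over $\cG$, and its genus $g$ is given by
\[2g-2=[F_{1}:k](2g_{Y}-2)+|S|.\]
\end{lemma}

\begin{proof}
The action of $E$ passes to $X_{0}$ because $\iota$ is equivariant. Each component of $\tilde{X}$ has positive genus and meets $S$, so $X_{0}$ is stable. It is balanced by construction, and it has $|S|/2$ nodes.
\end{proof}

\subsection{Curves of index $q$}

\begin{proposition}\label{prop:sufficient}
Let $q=p^{a}>2$ be admissible for $g$. In every characteristic different from $p$, there are a field $k_{0}$ and a curve $X$ of genus $g$ with $|\aut(X)|=p$ and $\delta(X)=\ind(X)=q$. If $q=p$, we may take for $k_{0}$ a number field.
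\end{proposition}

\begin{proof}
We need an infinite field $k\supseteq\mu_{p}$ and a class $\alpha\in\br(k)[p]$ of Schur index $q$, split by a cyclic extension $F/k$ of degree $q$. Let $\kappa$ be an algebraically closed field of the given characteristic. The symbol algebra $A=(x,y)_{q}$ over $\kappa(x,y)$ has index $q$. Let $k$ be the function field of the Brauer--Severi variety of $A^{\otimes p}$. The class $\alpha$ of $A_{k}$ is killed by $p$, and it is split by $F=k(x^{1/q})$. By the index reduction formula of \cite{schofield-van-den-bergh}, its index is the minimum of the indices of the algebras $A^{\otimes(1+ip)}$, which is $q$. If $q=p$, we may instead take $k=\QQ(\mu_{p})$ and any $\alpha$ of order $p$, since over a number field such a class is represented by a cyclic algebra of degree $p$.

Let $\cG$ be the gerbe with group $\mu_{p}$ and class $\alpha$. Put $N=(2g-2)/q$, and write
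\[N=2pu+p\varepsilon+(p-1)s,\qquad u,s\ge 0,\quad\varepsilon\in\{0,1\},\]
as follows. If $p$ is odd, take $\varepsilon=0$ and $s\neq 1$, which is possible because $N\in\Sigma_{p}$. If $p=2$, then $N\ge 2$. Take $u=0$, and $(\varepsilon,s)=(0,N)$ or $(1,N-2)$ according to whether $N$ is even or odd. In all cases, there are $\varepsilon+s$ non-zero elements of $\ZZ/p$ with sum $0$, and $m=2u+2+\varepsilon+s\ge 4$.

Let $a_{1},\dots,a_{m}$ consist of $u+1$ copies of the pair $1,-1$, followed by integers representing those $\varepsilon+s$ elements. Choose distinct $t_{1},\dots,t_{m}\in k$, and let $Y$ be the smooth projective model over $F$ of
\[z^{p}=\prod_{j=1}^{m}(t-t_{j})^{a_{j}}.\]
This is a $\mu_{p}$-cover of $\PP^{1}$ branched exactly at the $t_{j}$, so $2g_{Y}-2=m(p-1)-2p\ge 0$. Let $y_{j}\in Y(F)$ be the point over $t_{j}$. The tangent characters at $y_{i}$ and $y_{j}$ are inverse if $a_{i}+a_{j}\equiv 0\pmod p$.

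Apply \S\ref{sect:gluing} with $F_{1}=F$, and let $\sigma$ generate $\gal(F/k)$. For every $i\in\ZZ/q$, glue
\begin{itemize}
\item $\sigma^{i}y_{1}$ with $\sigma^{i+1}y_{2}$;
\item $\sigma^{i}y_{2j+1}$ with $\sigma^{i}y_{2j+2}$, for $1\le j\le u$;
\item $\sigma^{i}y_{2u+3}$ with $\sigma^{i+q/2}y_{2u+3}$, if $\varepsilon=1$.
\end{itemize}
These identifications are equivariant. They match inverse characters, since $\Gamma_{k}$ acts trivially on $\mu_{p}^{\vee}$ and since $p=2$ in the third case. The first one makes $X_{0}$ connected. Finally,
\[q\big(m(p-1)-2p\big)+q(2u+2+\varepsilon)=qN=2g-2,\]
so $X_{0}$ has genus $g$ by Lemma~\ref{lem:gluing}.

We have $g-1=qN/2\ge q(p-1)>p$. Proposition~\ref{prop:smoothing} gives a curve with residual gerbe $\cG_{L}$, where $[L:k]$ is prime to $p$. The class $\alpha_{L}$ still has Schur index $q$, and we conclude by Lemma~\ref{lem:weight}.
\end{proof}

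\begin{proof}[Proof of Theorem~\ref{thm:index}]
$(2)\Rightarrow(1)$ is clear, $(1)\Rightarrow(3)$ is Proposition~\ref{prop:necessary}, and $(3)\Rightarrow(2)$ is Proposition~\ref{prop:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The inequality is Proposition~\ref{prop:g-1}. If $q=g-1\ge 4$ is a power of $2$, it is admissible because $2\in\Sigma_{2}$, and Proposition~\ref{prop:sufficient} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lcm}]
In every genus $g\ge 2$, some complex curve is isomorphic to its conjugate and has no real model \cite{bujalance-conder-costa}. Thus $I(g)$ is even. By Theorem~\ref{thm:index}, $I(g)$ is the least common multiple of $2$ and of the admissible prime powers. If $p^{a}$ is the $p$-part of $2g-2$, then $(2g-2)/p^{a-1}\in\Sigma_{p}$: it is a multiple of $2p$ for odd $p$, and it is even for $p=2$. The formula follows.
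\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char2}]
An admissible odd prime gives a counterexample by Proposition~\ref{prop:sufficient}. Conversely, consider a minimal subgerbe of $\cG_{X}$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:necessary}, every prime factor of the order of its group is odd and admissible. If there are no such primes, the group is trivial and $\cG_{X}$ is neutral. The last statement holds because $2\notin\Sigma_{p}$ for odd $p$.
\end{proof}

\section{Quadratic fields of definition}\label{sect:quadratic}

In even genus, we are going to handle $2$-groups by producing a faithful vector bundle of rank $2$.

\subsection{Two lemmas on vector bundles}

The first lemma is a consequence of \cite[Lemma 3.9]{bresciani-yang}. We recall the argument.

\begin{lemma}\label{lem:rank2}
If $\cG$ has a faithful vector bundle $W$ of rank $2$, then $\delta(\cG)\le 2$.
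\end{lemma}

\begin{proof}
If $k$ is finite, then $\Gamma_{k}$ is free and $\cG$ is neutral. Assume that $k$ is infinite and perfect. Let $Z\subseteq G$ be the subgroup acting by scalars. The quotient of the curve $\PP(W)$ is a conic, so it has a point of degree $\le 2$ over which $G/Z$ acts freely. Let $L$ be its residue field, and $W_{1}\subset W$ a line lying over it. The stabilizer of $W_{1}$ defines a subgerbe of $\cG_{L}$ with group $Z$, on which $W_{1}$ is a faithful line bundle. Now apply Lemma~\ref{lem:weight}.
\end{proof}

The group $\Gamma_{k}=E/G$ acts on the isomorphism classes of representations of $G$ over $k^{s}$, by conjugating both the group and the coefficients. The class underlying a vector bundle on $\cG$ is invariant.

\begin{lemma}\label{lem:odd}
Assume that $G$ is a $2$-group and $\cha k\neq 2$. Let $W$ be a representation of $G$ whose class is $\Gamma_{k}$-invariant. If $W$ underlies a vector bundle on $\cG_{k'}$ for a separable extension $k'/k$ of odd degree, then it underlies a vector bundle on $\cG$.
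\end{lemma}

\begin{proof}
For vector bundles $V,V'$ on $\cG$, Galois descent gives
\[\operatorname{Hom}_{\cG}(V,V')\otimes_{k}k^{s}=\operatorname{Hom}_{G}(V,V').\]
It follows that vector bundles on $\cG$ are semisimple, and that non-isomorphic simple ones have no common irreducible constituent. The constituents of a simple bundle $V$ form one $\Gamma_{k}$-orbit, and they all have the same multiplicity $m_{V}$.

If a representation with invariant class underlies a bundle on $\cG_{L}$, with $L/k$ finite separable, then the sum of $[L:k]$ copies of it underlies a bundle on $\cG$, namely the direct image. Apply this to $W$: every constituent of $W$ belongs to a simple bundle $V$, and $m_{V}$ divides $[k':k]$ times its multiplicity in $W$. So it is enough to show that $m_{V}$ is a power of $2$.

Let $l$ be an odd prime. An $l$-Sylow subgroup of $E$ meets $G$ trivially, so $\cG(L)\neq\emptyset$ for some separable $L/k$ of degree prime to $l$. The regular representation of $G$ underlies a bundle on $\cG_{L}$, and its multiplicities are powers of $2$. Hence $l\nmid m_{V}$.
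\end{proof}

\subsection{Curves of even genus}

\begin{proposition}\label{prop:even}
If $G$ is a $2$-group and there is a faithful curve $X$ of even genus over $\cG$, then $\delta(\cG)\le 2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimal} we may assume that $\cha k\neq 2$. We may also assume that $k$ is perfect and $G\neq 1$. Let $R\subset X(k^{s})$ be the set of points with non-trivial stabilizer. Formula \eqref{eq:RH} can be written as
\[2g-2=|G|(2h-2+r)-|R|.\]
This shows that $|R|\equiv 2\pmod 4$, directly if $|G|\ge 4$, and using $r=|R|$ if $|G|=2$.

A $2$-Sylow subgroup of $E$ therefore has an orbit $\Omega\subseteq R$ with at most two elements. The stabilizer of $\Omega$ in $E$ contains $G$ and has odd index, so it corresponds to $\cG_{k'}$ for an extension $k'/k$ of odd degree. Let $W$ be the direct sum of the tangent lines at the points of $\Omega$, together with a trivial line if $|\Omega|=1$. This is a faithful bundle of rank $2$ on $\cG_{k'}$. Notice also that the stabilizer in $G$ of a point of $\Omega$ is cyclic of index $\le 2$.

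Assume first that $G\simeq(\ZZ/2)^{2}$. There is an extension $k_{1}/k$ of degree $\le 2$ such that $\Gamma_{k_{1}}$ acts by even permutations on the three non-trivial characters of $G$. The representation $W$ is the sum of two of them. Hence $\Gamma_{k'k_{1}}$ fixes the third, and so it fixes all three. Then $W$ is a sum of two line bundles on $\cG_{k'k_{1}}$. By Lemma~\ref{lem:weight}, applied to the corresponding quotients of $G$, the class of $\cG$ vanishes in $\HH^{2}(k'k_{1},G)$. Since $[k'k_{1}:k_{1}]$ is odd, it vanishes in $\HH^{2}(k_{1},G)$, and we are done.

In the remaining cases we claim that the class of $W$ is $\Gamma_{k}$-invariant, so that Lemmas~\ref{lem:odd} and \ref{lem:rank2} conclude the proof. If $G$ is the quaternion group of order $8$, it has only one faithful representation of dimension $2$.

Otherwise, $\aut(G)$ is a $2$-group. Indeed, $G$ is generated by two elements, and a non-trivial automorphism of odd order acts non-trivially on the Frattini quotient. It would then permute three maximal subgroups cyclically. One of them is cyclic, so all of them would be, and this happens only for $(\ZZ/2)^{2}$ and for the quaternion group. Hence $\Gamma_{k}$ acts on classes of representations through the $2$-group $\operatorname{Out}(G)\times(\ZZ/|G|)^{*}$. The orbit of $W$ has cardinality a power of $2$ which divides $[k':k]$, and the claim follows.
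\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wolfart}]
$(1)\Rightarrow(2)$ is Proposition~\ref{prop:sufficient}.

If $g\ge 5$ is odd, then $4$ is admissible and all three statements are false. If $g=3$, all three are true, by Theorem~\ref{thm:general}. Assume that $g$ is even. Then $4\nmid 2g-2$, and an odd prime is admissible as soon as one of its powers is. So $(2)$ says that no odd prime is admissible. If this fails, Proposition~\ref{prop:sufficient} gives a counterexample over a number field, which accounts for the last sentence of the theorem.

$(2)\Rightarrow(1)$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:necessary}, the group of a minimal subgerbe of $\cG_{X}$ is a $2$-group. Apply Proposition~\ref{prop:even}.

$(2)\Leftrightarrow(3)$. A prime factor $p$ of $g-1$ is admissible if and only if $(g-1)/p$ belongs to $S_{p}=\langle p-1,\ p,\ 3(p-1)/2\rangle$. This set contains $p$ and all integers $\ge p^{2}$, and it contains no positive integer smaller than $p-1$. Hence $(2)$ holds if $g-1$ is $1$ or a prime. If $g-1$ is the square of a prime or a product of at least three primes, its smallest prime factor is admissible. If $g-1=pp'$ with $p<p'$, then $p'$ is not admissible, and $p$ is admissible if and only if $p'\in S_{p}$.
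\end{proof}

\section{Number fields}\label{sect:number}

\subsection{The upper bound}

\begin{lemma}\label{lem:kill}
Let $k$ be a number field and $A$ an $\FF_{p}[\Gamma_{k}]$-module of finite dimension $d\ge 1$. Every $\alpha\in\HH^{2}(k,A)$ is killed by an extension of degree $p^{d}$.
\end{lemma}

\begin{proof}
Put $N=p^{d}$ if $d\le 2$, and $N=p^{d-1}$ if $d\ge 3$. In both cases $N>d$. Let $v$ be a finite place, $L_{v}/k_{v}$ the unramified extension of degree $N$, and $\sigma$ its Frobenius. On $\HH^{0}(L_{v},A^{\vee})$ the operator $\sigma-1$ is nilpotent, so the norm
\[1+\sigma+\dots+\sigma^{N-1}=(\sigma-1)^{N-1}\]
is zero. By (D1), $L_{v}$ kills $\alpha_{v}$.

By weak approximation and Krasner's lemma, there is an extension $L/k$ of degree $N$ with $L\otimes k_{v}\simeq L_{v}$ at the finitely many finite places where $\alpha_{v}\neq 0$, and with no real places if $p=2$. Then $\alpha_{L}\in\Sha^{2}(L,A)$. If $d\le 2$, this group is trivial by (D4).

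If $d\ge 3$, let $L'/L$ be an extension of degree $p$ linearly disjoint from the splitting field of $A^{\vee}$. By (D4), every $\beta\in\Sha^{1}(L',A^{\vee})$ is the restriction of a class $\beta_{0}\in\HH^{1}(L,A^{\vee})$. The corestriction of $\beta$ is then $p\beta_{0}=0$. By (D3), $\alpha_{L'}=0$.
\end{proof}

\begin{proposition}\label{prop:sqrt}
If $\cG$ is a gerbe over a number field with a faithful curve of genus $g\ge 2$, then $\delta(\cG)^{2}\le 4g-4$.
\end{proposition}

\begin{proof}
We may assume that $\cG$ is minimal, so that $G$ is nilpotent. Choose a series of characteristic subgroups $G=G_{0}\supset G_{1}\supset\dots\supset 1$ with elementary abelian quotients. By Lemma~\ref{lem:kill}, after an extension of degree $|G_{0}/G_{1}|$ there is a subgerbe with group $G_{1}$. Repeating this, we get $\delta(\cG)\le|G|$. By Lemma~\ref{lem:points}, either $\delta(\cG)\le 2$ or $\delta(\cG)\cdot|G|\le 4g-4$.
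\end{proof}

\subsection{The extremal gerbe}

Let $n\ge 8$ be a power of $2$. Let $D$ be the dihedral group of order $2n$, generated by two involutions $\rho,\tau$. By a theorem of A.~Fr\"ohlich \cite{frohlich}, there is an unramified Galois extension of number fields $F/k$ with group $D$. All of its decomposition groups are cyclic. Let $F_{1}$ be the fixed field of $\rho$, so that $[F_{1}:k]=n$.

Put $w=n/2-1$ and $u=n/2+1$. Define a $\Gamma_{k}$-module $M$ by $M^{\vee}=\ZZ/n$, with $\rho$ acting as $w$ and $\tau$ acting as $-1$. Then $\rho\tau$ acts as $u$, and the image of $\Gamma_{k}$ in $(\ZZ/n)^{*}$ is the Klein group $\Delta=\{1,-1,u,w\}$. This is the type of action behind Wang's counterexample \cite{wang}.

\begin{lemma}\label{lem:GW}
There is a class $\alpha\in\HH^{2}(k,M)$ of order $n$ which is killed by $F_{1}$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, there are finite places $v_{1},v_{2}$ whose decomposition groups are generated by $\rho\tau$ and by $\tau$ respectively. Using (D1), choose $\alpha_{i}\in\HH^{2}(k_{v_{i}},M)$ which takes the value $1/2$ on the element $n/2\in M^{\vee}$. Since $\HH^{0}(k,M^{\vee})=\{0,n/2\}$, by (D2) there is a class $\alpha$ equal to $\alpha_{i}$ at $v_{i}$ and to $0$ at every other place.

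Both decomposition groups act freely on $D/\{1,\rho\}$. For the second one, this holds because $\tau$ and $\rho$ have different images in $\Delta$, and so are not conjugate. Hence the completions of $F_{1}$ above $v_{1},v_{2}$ are completions of $F$. The corresponding norms on $M^{\vee}$ are multiplication by $(n/2)(1+u)$ and by $1-1$, and both are zero. By (D1) we have $\alpha_{F_{1}}\in\Sha^{2}(F_{1},M)$, and this group is trivial by (D4).

It remains to prove that $(n/2)\alpha\neq 0$. Consider the dual exact sequences
\[0\to M/2M\xrightarrow{n/2}M\to M/M[2]\to 0,\qquad
0\to 2M^{\vee}\to M^{\vee}\xrightarrow{n/2}M^{\vee}[2]\to 0,\]
with connecting maps $\partial$ and $\partial'$. Suppose that $(n/2)\alpha=0$. Then the image of $\alpha$ in $\HH^{2}(k,M/2M)$ is $\partial x$ for some $x\in\HH^{1}(k,M/M[2])$.

Let $\psi:\Delta\to\{0,n/2\}$ be the homomorphism with kernel $\{\pm 1\}$, and let $y\in\HH^{1}(k,2M^{\vee})$ be its class. For each place $v$, the image $\Delta_{v}\subset\Delta$ of the decomposition group is cyclic. There are three cases.
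\begin{itemize}
\item If $\Delta_{v}\subseteq\{\pm 1\}$, then $y_{v}=0$.
\item If $\Delta_{v}=\{1,w\}$, then $y_{v}=0$ as well. In fact, $n/4\in 2M^{\vee}$ and $(w-1)n/4\equiv n/2\pmod n$, because $n\ge 8$.
\item If $\Delta_{v}=\{1,u\}$, then $y_{v}=\partial'(n/2)$, because $(u-1)\cdot 1=n/2$. Cup products are compatible with connecting maps, so
\[\inv_{v}(x\cup y)=\pm\inv_{v}\big(\partial x\cup (n/2)\big)=\pm\inv_{v}\big(\alpha\cup (n/2)\big).\]
\end{itemize}
The only place of the third kind at which $\alpha$ is non-zero is $v_{1}$. Therefore the invariants of $x\cup y\in\br(k)$ add up to $1/2$, which contradicts the reciprocity law.
\end{proof}

\subsection{The extremal curve}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
The inequality is Proposition~\ref{prop:sqrt}. Let $g=4^{c}+1$ with $c\ge 2$, put $n=2^{c+1}$, and let $\cG$ be the gerbe with group $M$ and class $\alpha$ given by Lemma~\ref{lem:GW}.

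Choose $\theta\in F^{*}$ with $\rho(\theta)=-\theta$, and consider the function field $F(t,z)$, where
\[z^{n}=f=(t-\theta)(t+\theta)^{w}.\]
Put $j=(1-w^{2})/n\in\ZZ$, and extend $\rho$ by $\rho(t)=t$ and $\rho(z)=z^{w}(t+\theta)^{j}$. This defines an involution of $F(t,z)$, since
\[\rho(z)^{n}=(t-\theta)^{w}(t+\theta)=\rho(f),\qquad \rho^{2}(z)=z^{w^{2}}f^{j}=z.\]
The field $F(t,z)=\bigoplus_{i}F(t)z^{i}$ is graded by $M^{\vee}=\ZZ/n$, and $\rho$ multiplies degrees by $w$. Hence the fixed field of $\rho$ defines a curve $Y$ over $F_{1}$ with a faithful action of $M$.

The cover $Y\to\PP^{1}$ is totally ramified at $\pm\theta$. Its only other branch point is $\infty$, with ramification index $2$ because $\deg f=n/2$. Thus $2g_{Y}-2=n/2-2$.

The point $y_{0}$ over $\theta$ has field of definition $F$. In the notation of \S\ref{sect:gluing}, its orbit is $S=\{\gamma y_{0}\mid\gamma\in D\}$, and the points $\gamma y_{0}$ and $\gamma\rho y_{0}$ lie on the same component of $\tilde{X}$. Put $\iota(\gamma y_{0})=\gamma\tau y_{0}$. This involution is equivariant and has no fixed points. It inverts tangent characters, because $\tau$ acts as $-1$ on $M^{\vee}$. The glued curve $X_{0}$ is connected, because $\rho$ and $\tau$ generate $D$. Since
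\[n(n/2-2)+2n=n^{2}/2=2g-2,\]
it has genus $g$ by Lemma~\ref{lem:gluing}.

We have $g-1=n^{2}/4>n$. Proposition~\ref{prop:smoothing} gives an extension $L/k$ of odd degree and a curve $X$ of genus $g$ over $\bar{\QQ}$ with residual gerbe $\cG_{L}$. The class $\alpha_{L}$ still has order $n$, hence $\delta(X)\ge n=2\sqrt{g-1}$. This inequality persists with $k_{0}=\QQ$.
\end{proof}

\subsection{Small genus}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
The prime $3$ is admissible for $g=7$, so Proposition~\ref{prop:sufficient} gives a curve of genus $7$ with $\delta\ge 3$. Genera $2,3,4,6$ are covered by Theorem~\ref{thm:wolfart}.

Let $\cG$ be a minimal gerbe over a number field $k$ with a faithful curve $X$ of genus $5$, and suppose that $\delta(\cG)>2$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:necessary}, $G$ is a $2$-group, and $|G|\ge 4$ by Lemma~\ref{lem:kill}. Lemma~\ref{lem:points} then gives $h=1$, $|G|=4$ and $r\in\{3,4\}$. If $r=3$, the ramification indices are $2,4,4$ by \eqref{eq:RH}. The first branch point is then rational, against Lemma~\ref{lem:DE}. So $r=4$, and all the ramification indices are equal to $2$.

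Let $\alpha\in\HH^{2}(k,G)$ be the class of $\cG$, and $v$ a finite place. We claim that some quadratic extension $L_{v}/k_{v}$ kills $\alpha_{v}$.
\begin{itemize}
\item If $\Gamma_{k_{v}}$ acts non-trivially on $G^{\vee}$, at most one quadratic extension trivializes the action. Let $L_{v}$ be a different one. Then $\HH^{0}(L_{v},G^{\vee})$ has order $\le 2$, so the norm is zero and (D1) applies.
\item If the action is trivial and $G\simeq(\ZZ/2)^{2}$, the norm is zero for every $L_{v}$.
\item If the action is trivial and $G$ is cyclic, then $G\simeq\mu_{4}$ over $k_{v}$. The eigensheaf of a faithful character in the direct image of $\cO_{X}$ has degree $-r/2=-2$. The corresponding eigenspace of $\HH^{1}(X,\cO_{X})$ has dimension $2$, and Lemma~\ref{lem:weight} applies.
\end{itemize}
Choose a totally imaginary quadratic extension $L/k$ with completion $L_{v}$ at each finite place where $\alpha_{v}\neq 0$. Then $\alpha_{L}\in\Sha^{2}(L,G)$. This group is trivial by (D4), since $\aut(G^{\vee})$ has order $2$ or $6$. Hence $\delta(\cG)\le 2$, a contradiction.
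\end{proof}

\end{document}
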